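# Finite-rank basis theorems for the universal factorial Schur P,Q-functions and their duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basis theorem of Nakagawa and Naruse for the dual universal factorial Schur $P,Q$-functions is a statement in infinite rank, and it needs a completion when the factorial parameters are nonzero. We prove a finite-rank basis theorem over the Lazard ring in which all expansions are finite. An explicit algebra with $2n$ generators and $n$ quadratic relations is free over a polynomial ring in $n$ of the generators, and $2^n$ of the dual functions form a basis. This algebra is the torus-equivariant complex bordism ring of the loop group of $Sp(n)$, $SO(2n+1)$ or $SO(2n)$. We also prove a version for Hall–Littlewood functions at every root of unity, and extend the basis theorem for $P$-functions to arbitrary coefficient rings.

## 1. Introduction

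### 1.1. Previous results

Nakagawa and Naruse [NN1] defined the universal factorial functions $P_\lambda(x|b)$ and $Q_\lambda(x|b)$ over the Lazard ring $\mathbb L$, and their duals $\hat q_\lambda(y|b)$ and $\hat p_\lambda(y|b)$. They stated two basis theorems.

- [NN1, Theorem 2.1]: the $P_\lambda(x|0)$ form a formal basis of the ring of symmetric series with the cancellation property, and the $Q_\lambda(x|0)$ form a formal basis of a subring.
- [NN1, Theorem 3.1]: each family of dual functions is a basis of the algebra generated by the corresponding one-row functions.

The second theorem is proved in [NN2] for $b=0$, where the two algebras are $MU_*(\Omega Sp)$ and $MU_*(\Omega_0SO)$. For $b\ne0$ it needs a completion; see §6.

In finite rank, equivariant symmetric-function models are known for homology and $K$-homology.

- Ikeda, Iwao and Shimozono [IIS] realize $H^T_*(\Omega Sp(n);\mathbb C)$ and prove that $2n$ one-row functions generate it.
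- Brahma, Ikeda and Shimozono [BIS] treat equivariant $K$-homology in types B and D. They report a type C counterpart by Ikeda, Shimozono and Yamaguchi.

These works construct Schubert bases using the braid relations for Demazure operators, which fail for the universal formal group law. For general formal group laws, Zhong [Z] describes the ring as a centralizer in the formal affine Demazure algebra. Non-equivariant presentations go back to Bott [B], Clarke [C] and Rao [R].

Universal and factorial Hall–Littlewood functions were introduced in [NN3, NN4]. The latter proves a vanishing property and, for the additive law, a cancellation property.

### 1.2. The functions

Let $\oplus$ be the universal formal group law, $\bar t$ the formal inverse, and $u\ominus v=u\oplus\bar v$. Fix $e\ge2$ and a primitive $e$-th root of unity $\zeta$. Using the logarithm of the law, define its automorphism
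$$\sigma t=\log^{-1}(\zeta\log t).$$
Let $R\subset\mathbb L\otimes\mathbb Q(\zeta)$ be generated by $\mathbb L$ and the coefficients of $\sigma$. It is a domain, graded in degrees $\le0$, with $R_0=\mathbb Z[\zeta]$. The setting of [NN1] is $e=2$, where $R=\mathbb L$ and $\sigma t=\bar t$.

Put $c_i=\bar b_i$ and $[t]^k=(t\ominus c_1)\cdots(t\ominus c_k)$. A partition is *$e$-regular* if each positive part occurs fewer than $e$ times. For such $\lambda$, set
$$P_\lambda(x_1,\dots,x_N)=\sum_a\ \prod_i[x_i]^{a_i}\prod_{a_i>a_j}\frac{x_i\ominus\sigma x_j}{x_i\ominus x_j}.\tag{1}$$
Here $a$ runs over the distinct rearrangements of $\lambda$, padded with zeros to length $N$. The sum is empty if $\ell(\lambda)>N$.

For $e=2$, define $Q_\lambda$ by replacing $[x]^k$ with $(x\oplus x)[x]^{k-1}$ for $k\ge1$. When $e=2$, these $P_\lambda$ and $Q_\lambda$ are the functions of [NN1].

**Theorem A.** *Let $R'$ be any commutative $R$-algebra, and let $f\in R'[[b]][[x_1,\dots,x_N]]$ be symmetric. The following are equivalent.*

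1. *The series $f(t,\sigma t,\dots,\sigma^{e-1}t,x_{e+1},\dots,x_N)$ is independent of $t$. (This is no condition if $N<e$.)*
2. *The series $f$ is a possibly infinite $R'[[b]]$-linear combination of the $P_\lambda$ with $\lambda$ $e$-regular and $\ell(\lambda)\le N$.*

*The coefficients in 2 are unique.*

For $e=2$ this extends [NN1, Theorem 2.1(1)] to every formal group law over every commutative ring, including rings with $2$-torsion.

Now put
$$\Delta(t)=\prod_{j\ge1}\frac{1-\sigma(t)y_j}{1-ty_j},\qquad\text{so that}\qquad\prod_{r=0}^{e-1}\Delta(\sigma^rt)=1.$$
The dual functions are defined by the Cauchy identities
$$\prod_{i=1}^N\Delta(x_i)=\sum_\lambda P_\lambda(x)\,\hat q^{(N)}_\lambda(y|b),\qquad
\prod_{i=1}^N\Delta(x_i)=\sum_\lambda Q_\lambda(x)\,\hat p_\lambda(y|b)\quad(e=2).\tag{2}$$
The second identity is the definition in [NN1]. The first expansion exists by Theorem A. By Lemma 1 below, its coefficients depend only on $N$ modulo $e$, and we read the superscript as a residue. For $e=2$, even $N$ gives the $\hat q_\lambda$ of [NN1], and $N=1$ gives its one-row functions $\hat q_k$.

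### 1.3. The finite-rank theorem

Fix $n\ge2$. Let $S=R[[b_1,\dots,b_n]]$ be the graded power series ring: its elements are finite sums of homogeneous series, with $\deg b_i=1$. Let $K$ be its fraction field. Specialize
$$c_{rn+i}=\sigma^rc_i\quad(0\le r<e,\ 1\le i\le n),\qquad U=\{c_1,\dots,c_{en}\}.$$
A similar specialization is used in [IIS].

We treat four cases. In case H the integer $e$ is arbitrary. In cases B, C and D we take $e=2$.

| Case | $\epsilon$ | $\phi_k(t)$ for $0\le k<n$ | $\phi_k(t)$ for $n\le k<en$ |
|---|---|---|---|
| H | $0$ | $[t]^k$ | $[t]^k$ |
| B | $0$ | $[t]^k$ | $t\,[t]^k/(t\oplus t)$ |
| C | $1$ | $(t\oplus t)[t]^k$ | $(t\oplus t)[t]^k$ |
| D | $0$ | $[t]^k$ | $[t]^k/(t\oplus t)$ |

Define symmetric series $g_0,\dots,g_{en-1}$ in $y$ by
$$\Delta(u)=\epsilon+\sum_{k=0}^{en-1}\phi_k(u)\,g_k\qquad(u\in U).\tag{3}$$
This system is triangular with nonzero diagonal. In cases H and C, the $g_k$ are the specialized one-row functions $\hat q_k$ and $\hat p_{k+1}$ respectively. Put
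$$A=S[g_0,\dots,g_{en-1}],$$
and let $A_d$ be the $S$-span of the products of at most $d$ generators.

Let $I=\{0,\dots,e-1\}^n$, and write $|m|=\sum m_i$ for $m\in I$.

- In cases H, B, D, let $\lambda(m)$ have $m_i$ parts equal to $i-1$. Put $F_m=P_{\lambda(m)}$ and $\eta_m=\hat q^{(|m|)}_{\lambda(m)}$.
- In case C, let $\lambda(m)$ have $m_i$ parts equal to $i$. Put $F_m=Q_{\lambda(m)}$ and $\eta_m=\hat p_{\lambda(m)}$.

Equation (8) below shows that $\eta_m$ involves only the parameters $b_1,\dots,b_n$.

To state the relations, take indeterminates $X_0,\dots,X_{en-1}$ and set
$$Z(t)=\epsilon+\sum_k\phi_k(t)X_k,\qquad \nu(t)=\prod_{r=0}^{e-1}\sigma^rt,\qquad E_i=\prod_{r=0}^{e-1}Z(\sigma^rc_i)-1.$$
In case C only, divide $E_i$ by $(c_i\oplus c_i)(\bar c_i\oplus\bar c_i)$. With $\nu_i=\nu(c_i)$ for $1\le i\le n$, define
$$\rho_j=\sum_{i=1}^n\frac{\nu_i^{\,n-1-j}E_i}{\prod_{l\ne i}(\nu_i-\nu_l)}\qquad(0\le j<n).\tag{4}$$

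**Theorem B.** *In each of the four cases the following hold.*

1. *The $\rho_j$ lie in $S[X]$, and $X_k\mapsto g_k$ induces an isomorphism $S[X]/(\rho_0,\dots,\rho_{n-1})\cong A$.*
2. *For every $m\in I$, we have $\eta_m\in A_{|m|}$.*
3. *The products $\eta_m\prod_{k\ge n}g_k^{\kappa_k}$ with $|m|+\sum\kappa_k\le d$ form an $S$-basis of $A_d$.*

*In particular, $S[g_n,\dots,g_{en-1}]$ is a polynomial ring, and $A$ is a free module over it with basis $\{\eta_m\}_{m\in I}$.*

**Theorem C.** *Let $G=SO(2n+1)$, $Sp(n)$, $SO(2n)$ in cases B, C, D respectively, with maximal torus $T$. Then $A$ is isomorphic to the Borel-equivariant Pontryagin ring $MU^T_*(\Omega G)$. For every complex-oriented theory $E$,*
$$E^T_*(\Omega G)\cong E^*(BT)\otimes_SA.$$
*Hence the presentation and the basis of Theorem B hold for every such $E$.*

For example, with the sum over strict partitions,
$$MU^T_*(\Omega Sp(n))=\bigoplus_{\lambda\subseteq(n,n-1,\dots,1)}S[g_n,\dots,g_{2n-1}]\;\hat p_\lambda(y|b).$$

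Theorems B and C are the main new results. They extend the generation theorem of [IIS] to all three types and all complex-oriented theories, with no prime inverted, and they supply relations and a basis. To my knowledge, Theorem B(3) is new even for homology and $K$-homology. No topological interpretation is claimed for case H.

## 2. Cancellation and the proof of Theorem A

The series $u\ominus v$ is $u-v$ times a unit with constant term $1$. So multiplying (1) by the Vandermonde product gives an antisymmetric power series. Thus $P_\lambda$ is a symmetric power series, and so is $Q_\lambda$.

The lowest-order part of $P_\lambda$ in $(x,b)$ has order $|\lambda|$. It is the polynomial $P^0_\lambda$ obtained from (1) with the additive law and $\sigma t=\zeta t$. The part of $P^0_\lambda$ of top degree in $x$ is the Hall–Littlewood polynomial $P_\lambda(x;\zeta)$. This is the monomial symmetric polynomial of $\lambda$ plus terms lower in dominance order [M, III.2]. In particular, $P_\lambda^0$ has leading term $x^\lambda$ in graded lexicographic order.

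**Lemma 1.** *We have $P_\lambda(x,t,\sigma t,\dots,\sigma^{e-1}t)=P_\lambda(x)$. For $e=2$ the same holds for $Q_\lambda$.*

*Proof.* No denominator in (1) becomes zero, so we may substitute term by term. Let $a_r$ be the exponent attached to $\sigma^rt$, for $r\in\mathbb Z/e$. If $a_{r+1}>a_r$, the term contains the factor $\sigma^{r+1}t\ominus\sigma(\sigma^rt)=0$.

In a surviving term all the $a_r$ are therefore equal. They are zero because $\lambda$ is $e$-regular. The factors involving $t$ then telescope:
$$\prod_r\frac{x_i\ominus\sigma^{r+1}t}{x_i\ominus\sigma^rt}=1.\qquad\square$$

*Proof of Theorem A.* Lemma 1 is an identity of power series over $R$, so it holds over $R'$. Thus 2 implies 1.

Suppose $f\neq0$ satisfies 1. Its lowest-order part $f_0$ in $(x,b)$ is a symmetric polynomial in $x$ over $R'[[b]]$, and $f_0(t,\zeta t,\dots,\zeta^{e-1}t,x')$ is independent of $t$. Let $a x^\lambda$ be its leading term in graded lexicographic order.

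We claim that $\lambda$ is $e$-regular. Otherwise $\lambda$ is a rearrangement of $(d^e,\tau)$ with $d>0$. The coefficient of $t^{ed}x'^{\tau}$ in $f_0(t,\zeta t,\dots,x')$ comes from the monomials $x^{(\mu,\tau)}$ with $\mu\in\mathbb N^e$ and $|\mu|=ed$.

If $\mu\ne(d^e)$, then $\mu$ has an entry larger than $d$. The decreasing rearrangement of $(\mu,\tau)$ is then lexicographically larger than $\lambda$, so this monomial does not occur in $f_0$. The coefficient in question is therefore $a$ times a power of $\zeta$. It is nonzero, which contradicts independence of $t$.

We may now subtract $aP_\lambda$ from $f$. This preserves condition 1 and lowers the leading monomial of $f_0$. Finitely many such steps raise the order of $f$, and iteration gives a convergent expansion.

Finally, the lowest-order part of a nontrivial relation among the $P_\lambda$ would be a finite nontrivial relation among the $P^0_\lambda$. This is impossible, because their leading terms are distinct and monic. $\square$

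## 3. The presentation

From now on, power series rings over $R$ and $S$ are taken in the graded sense. We put $\deg y_j=-1$ and $\deg X_k=-\deg\phi_k$. Then $g_k$, $\eta_m$ and $\rho_j$ are homogeneous. We call the ordinary polynomial degree in $X$ the *$X$-degree*.

Let $\mathfrak m=(b_1,\dots,b_n)+R_{<0}S$, so that $S/\mathfrak m=R_0$. We use two elementary facts.

**Nakayama's lemma.** A finitely generated graded $S$-module $M$ with $M=\mathfrak mM$ is zero. Indeed, the determinant trick gives an annihilator of degree $0$ congruent to $1$ modulo $\mathfrak m$. It has constant term $1$, so it is a unit.

**Divided differences.** Let $s_1,\dots,s_n\in(b)$ be distinct and homogeneous of the same degree, and let $f\in S[[s]]$. Then
$$\sum_i\frac{f(s_i)}{\prod_{l\ne i}(s_i-s_l)}\in S,\tag{5}$$
and modulo $(b)$ this is the coefficient of $s^{n-1}$ in $f$. Indeed, for $f=s^d$ the sum is the complete symmetric polynomial $h_{d-n+1}(s_1,\dots,s_n)$.

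In cases B and D, put $\delta=1$ and $\delta=0$ respectively. In these cases $c_{n+i}=b_i$, and for $k\ge n$ and $1\le i\le n$ we have
$$\phi_k=\phi_n\psi_k,\quad \psi_k(t)=\prod_{n<l\le k}(t\ominus c_l),\qquad \phi_n(c_i)=0,\quad\phi_n(b_i)=b_i^\delta\prod_{l\ne i}(b_i\oplus b_l).\tag{6}$$
So in all four cases $\phi_k(u)\in S$ for $u\in U$. By (3), the elements $z_u:=\Delta(u)$ lie in $A$.

Let $\mathcal L_d$ be the $K$-span of the products of at most $d$ of the $z_u$. By (3), $KA_d=\mathcal L_d$. Call such a product *reduced* if its multiset of indices contains no full $\sigma$-orbit.

**Lemma 2.** *The reduced products of at most $d$ factors form a $K$-basis of $\mathcal L_d$.*

*Proof.* They span, because the product over a full orbit is $1$.

Each product has the form $\prod_jf(y_j)$ for a rational function $f=\sum f_ky^k$ with $f_0=1$. The zeros and poles of $f$ determine the multiset up to full orbits. So distinct reduced products have distinct $f$.

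The coefficient of $y^\mu$ in the product is $\prod_if_{\mu_i}$. As a function of $\mu$, this is a character of the monoid of partitions under union. Distinct characters are linearly independent by Dedekind's lemma. $\square$

**Lemma 3.** *Each $\rho_j$ lies in $S[X]$. Modulo $\mathfrak m$, the variables $X_k$ with $k\ge n$, and terms of $X$-degree less than $e$, it equals, up to sign, the coefficient of $t^{ej}$ in*
$$\prod_{r=0}^{e-1}\ \sum_{k<n}X_k(\zeta^rt)^k.$$

*Proof.* Every $\sigma$-invariant series in $S[[t]]$ is a series in $\nu(t)=\pm t^e+\cdots$. Indeed, its lowest exponent $d$ satisfies $\zeta^d=1$, so we can subtract a multiple of $\nu(t)^{d/e}$ and continue.

Suppose $E_i=E(c_i)$ for a $\sigma$-invariant $E\in S[[t]][X]$. Then (5) shows that $\rho_j\in S[X]$. It also shows that, modulo $\mathfrak m$, $\rho_j$ is $\pm$ the coefficient of $t^{ej}$ in $E$.

*Case H.* Take $E(t)=\prod_rZ(\sigma^rt)-1$.

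*Case C.* Write $v=t\oplus t$ and $Z(t)=1+v\,p(t)$, where $p(t)=\sum_k[t]^kX_k$. Take
$$E(t)=\frac{Z(t)Z(\bar t)-1}{v\bar v}=p(t)p(\bar t)+\frac{p(t)-p(\bar t)}{\bar v}+p(\bar t)\,\frac{v+\bar v}{v\bar v}.$$
This is a power series, because $v$, $\bar v$ and $t-\bar t$ are unit multiples of each other, and $v^2$ divides $v+\bar v$. Its part of $X$-degree $2$ is $p(t)p(\bar t)$.

*Cases B and D.* Put $Z_0(t)=\sum_{k<n}[t]^kX_k$ and $W(t)=t^\delta Z_0(\bar t)\sum_{k\ge n}\psi_k(t)X_k$. By (6),
$$E_i=\bigl(Z_0(c_i)Z_0(\bar c_i)-1\bigr)+W(b_i)\prod_{l\ne i}(b_i\oplus b_l).$$
The first summand is handled as in case H.

The series $\nu(u)-\nu(v)$ vanishes at $u=v$ and at $u=\bar v$, and its lowest part is $v^2-u^2$. Hence
$$\nu(u)-\nu(v)=(u-v)(u\oplus v)V(u,v)$$
for a unit $V$. Since $\nu_i=\nu(b_i)$, the second summand contributes to $\rho_j$ the divided difference at $b_1,\dots,b_n$ of the power series
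$$\frac{\nu(t)^{n-1-j}\,W(t)\,V(t,t)}{\prod_{l=1}^nV(t,b_l)}.$$
By (5), this contribution lies in the ideal $(X_n,\dots,X_{2n-1})$ of $S[X]$. $\square$

Call a monomial in the $X_k$, or in the $g_k$, *standard* if each variable of index less than $n$ has exponent less than $e$.

**Proposition 4.** *Theorem B(1) holds, and the standard monomials with at most $d$ factors form an $S$-basis of $A_d$. In particular, $A$ is free over $S$ and $A\cap\mathcal L_d=A_d$.*

*Proof.* By (3), each $E_i$ vanishes at $X=g$. Hence so does each $\rho_j$.

Work first modulo $\mathfrak m$. The coefficient in Lemma 3 is $\pm X_j^e$ plus multiples of monomials $X_{k_1}\cdots X_{k_e}$ with $\sum k_i=ej$ and $\sum k_i^2>ej^2$. So $\rho_j$ rewrites a monomial divisible by $X_j^e$ in terms of monomials of three kinds:

- those of smaller $X$-degree;
- those of the same $X$-degree with fewer factors of index less than $n$;
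- those with both numbers unchanged and a larger sum of squares of indices.

There are finitely many monomials of $X$-degree at most $d$, so this rewriting terminates. By Nakayama's lemma, the image in $S[X]/(\rho)$ of the polynomials of $X$-degree at most $d$ is spanned by the standard monomials of $X$-degree at most $d$.

Counted by their number of factors, the standard monomials and the reduced products have the same generating function:
$$\Bigl(\frac{1-q^e}{1-q}\Bigr)^n\frac1{(1-q)^{(e-1)n}}=\Bigl(\frac{1-q^e}{(1-q)^e}\Bigr)^n.$$
The standard monomials in $g$ with at most $d$ factors span $KA_d=\mathcal L_d$. By Lemma 2 they are therefore linearly independent. All the assertions follow. $\square$

## 4. The dual functions form a basis

We first express $\eta_m$ in the $z_u$ with coefficients in $K$. We then prove that $\eta_m\in A$ by removing one denominator at a time. The triangularity argument is modelled on [HHH, IN]. Checking one root at a time is a standard localization technique; compare [YZ].

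### 4.1. Triangularity

For $l\in I$, let $x(l)$ be the list of the elements $\sigma^kc_i$ with $1\le i\le n$ and $0\le k<l_i$. Put
$$z^l=\prod_{u\in x(l)}z_u,\qquad \xi_m(l)=F_m(x(l)),$$
except that in cases H, B, D we set $\xi_m(l)=0$ when $|l|\not\equiv|m|\pmod e$. Order $I$ by declaring $m<l$ if $m_i<l_i$ at the last index where they differ.

**Lemma 5.** *If $\xi_m(l)\ne0$, then $m\le l$ and $|m|\le|l|$. Moreover,*
$$\xi_m(m)=\prod_i(c_i\oplus c_i)^{\epsilon m_i}\ \prod_{j<i}\ \prod_{0\le k<m_i}(\sigma^kc_i\ominus\sigma^{m_j}c_j).\tag{7}$$

*Proof.* Consider a nonzero term of (1), or of its $Q$-analogue, at $x(l)$. The exponent at $c_i$ is at most $i-1+\epsilon$, since $[c_i]^i=0$. As in Lemma 1, the exponents weakly decrease along $c_i,\sigma c_i,\dots$.

Counting the exponents that are at least $i-1+\epsilon$ gives
$$m_i+\dots+m_n\le l_i+\dots+l_n$$
whenever $i-1+\epsilon>0$. In the remaining case, $i=1$ and $\epsilon=0$, we have $|l|\ge|m|-m_1>|m|-e$. The congruence $|l|\equiv|m|$ then gives $|l|\ge|m|$. These inequalities prove the first assertion.

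For $l=m$, the sum of the exponents forces all the upper bounds to be attained. So only one term survives. For $j<i$, the factors linking $\sigma^kc_i$ to the index $j$ multiply to
$$(\sigma^kc_i\ominus c_j)\prod_{0\le r<m_j}\frac{\sigma^kc_i\ominus\sigma^{r+1}c_j}{\sigma^kc_i\ominus\sigma^rc_j}=\sigma^kc_i\ominus\sigma^{m_j}c_j.$$
This gives (7). $\square$

The same bound on exponents shows that partitions with $\lambda_1>n-1+\epsilon$ contribute nothing to (2) at $x=x(l)$. Hence
$$z^l=\sum_{m\in I}\xi_m(l)\,\eta_m.\tag{8}$$
By Lemma 5 we can invert this system. There are $\theta_{ml}\in K$ with
$$\eta_m=\sum_l\theta_{ml}z^l,\qquad\sum_l\theta_{ml}\,\xi_{m'}(l)=\delta_{mm'},\qquad\theta_{ml}=0\ \text{ if }|l|>|m|.\tag{9}$$

### 4.2. Congruences

Let $\Phi$ consist of the elements $c_i-\sigma^rc_j$ with $1\le j<i\le n$ and $r\in\mathbb Z/e$. In cases B, C, D, also include the elements $c_i-\bar c_i$ for $1\le i\le n$. For $\alpha\in\Phi$, let $S_\alpha$ be obtained from $S$ by inverting all elements of $\Phi$ other than $\alpha$.

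**Lemma 6.** *For distinct $\alpha,\beta\in\Phi$ and $f\in S$, if $\alpha$ divides $\beta f$ then $\alpha$ divides $f$. Consequently, an element divisible by several distinct members of $\Phi$ is divisible by their product, and $\bigcap_\alpha S_\alpha=S$.*

*Proof.* In a domain, the stated property is symmetric in $\alpha$ and $\beta$.

If $\alpha=c_i-\sigma^rc_j$, then $S/(\alpha)$ is a power series ring over $R$. It is a domain, and the image of $\beta$ has a nonzero linear term.

It remains to treat $\alpha=c_i-\bar c_i$ and $\beta=c_j-\bar c_j$. We have $\alpha=2c_i-a_{1,1}c_i^2+\cdots$, where $a_{1,1}$ is the coefficient of $uv$ in $u\oplus v$. By Lazard's theorem, $(\mathbb L/2)[[c_i]]$ is a domain in which $\alpha\neq0$. By symmetry, $2$ is a non-zero-divisor in $\mathbb L[[c_i]]/(\alpha)$. Hence $\beta=2c_j+\cdots$ is a non-zero-divisor in $S/(\alpha)$.

The consequences follow by cancelling one factor at a time. $\square$

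Define involutions $s_\alpha$ of $I$ as follows.

- For $\alpha=c_i-\sigma^rc_j$, replace $(l_i,l_j)$ by $(l_j-r,\ l_i+r)$, reduced modulo $e$.
- For $\alpha=c_i-\bar c_i$, replace $l_i$ by $1-l_i$ in case C. In cases B and D, let $s_\alpha$ be the identity.

We need the following observation.

> $(\ast)$ After the substitution $c_i=\sigma^rc_j$, the multisets $x(l)$ and $x(s_\alpha l)$, where $\alpha=c_i-\sigma^rc_j$, differ by full $\sigma$-orbits.

To see this, regard the part of each multiset lying in the orbit of $c_j$ as an element of $\mathbb Z[w]/(w^e-1)$. Multiplication by $1-w$ sends both to $w^r-w^{r+l_i}+1-w^{l_j}$. So their difference is a multiple of $1+w+\dots+w^{e-1}$.

Let $\mathcal G$ be the module of functions $f:I\to S$ such that $f(l)\equiv f(s_\alpha l)\pmod\alpha$ for all $l$ and $\alpha$.

**Lemma 7.** *The $\xi_m$ form an $S$-basis of $\mathcal G$.*

*Proof.* The congruences for $\alpha=c_i-\sigma^rc_j$ follow from $(\ast)$ and Lemma 1.

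In case C, let $\alpha=c_i-\bar c_i$ and $l_i=0$. Compare the sums defining $Q_\lambda(x(l),c_i)$ and $Q_\lambda(x(l))$. All denominators are units in $S_\alpha$. Terms with a positive exponent at $c_i$ are divisible by $c_i\oplus c_i$, hence by $\alpha$. In the other terms, the extra factors $(u\ominus\bar c_i)/(u\ominus c_i)$ are congruent to $1$. So the difference of the two sums lies in $S\cap\alpha S_\alpha=\alpha S$. Thus $\xi_m\in\mathcal G$ in all cases.

For $\alpha=c_i-\sigma^rc_j$, let $k\in\{0,\dots,e-1\}$ be the residue of $m_j-r$. Then $s_\alpha m<m$ exactly when $k<m_i$. Also, $\alpha$ is a unit multiple of $\sigma^kc_i\ominus\sigma^{m_j}c_j$. In case C, the involution for $c_i-\bar c_i$ lowers $m$ exactly when $m_i=1$. So (7) says that, up to a unit,
$$\xi_m(m)=\prod_{\alpha:\ s_\alpha m<m}\alpha.$$

Let $0\neq f\in\mathcal G$, and let $m$ be the first index with $f(m)\ne0$. Each $\alpha$ in this product divides $f(m)$. By Lemma 6, $\xi_m(m)$ divides $f(m)$. Subtract the corresponding multiple of $\xi_m$ and repeat. This proves that the $\xi_m$ span, and triangularity gives independence. $\square$

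### 4.3. Proof of Theorem B(2)

By (9) and Lemma 7, $\sum_l\theta_{ml}f(l)\in S$ for every $f\in\mathcal G$.

Fix $\alpha$, and let $\pi$ be the product of the other elements of $\Phi$. Then $\mathcal G$ contains $\pi$ times the indicator function of any $s_\alpha$-orbit. It also contains $\alpha\pi$ times the indicator function of any point. Therefore the sum of the $\theta_{ml}$ over each orbit lies in $S_\alpha$, and so does each $\alpha\theta_{ml}$. It follows that $\eta_m$ is an $S_\alpha$-linear combination of the elements
$$z^l\qquad\text{and}\qquad (z^l-z^{s_\alpha l})/\alpha.$$

The $z^l$ lie in $A$. We show that the quotients lie in $S_\alpha A$.

Let $\alpha=c_i-\sigma^rc_j$. For $u=\sigma^ac_i$ and $v=\sigma^{a+r}c_j$, we have $u\equiv v\pmod\alpha$. Each $\phi_k$ is a power series, possibly divided by $t\oplus t$ in cases B and D. In those cases $u\oplus u$ and $v\oplus v$ are units in $S_\alpha$. Hence $\phi_k(u)\equiv\phi_k(v)$ modulo $\alpha S_\alpha$. By (3), $z_u\equiv z_v$ modulo $\alpha S_\alpha A$. Since the product of the $z_u$ over a full orbit is $1$, observation $(\ast)$ gives $z^l\equiv z^{s_\alpha l}$.

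Let $\alpha=c_i-\bar c_i$. In case C, (3) gives $z_{c_i}\equiv1$ modulo $\alpha A$. In cases B and D the quotient is zero.

Thus $\eta_m\in S_\alpha A$ for every $\alpha$. Since $A$ is free over $S$, Lemma 6 gives $\eta_m\in A$. By (9) and Proposition 4, $\eta_m\in A\cap\mathcal L_{|m|}=A_{|m|}$. $\square$

### 4.4. Proof of Theorem B(3)

Fix $d\ge1$, and let $m\in I$ have $|m|=d$. Then $\lambda(m)$ has more than $d-e$ positive parts. By Lemma 1, $F_m(u_1,\dots,u_d)$ vanishes whenever its arguments contain a full orbit. So Lemma 2 gives a $K$-linear map $\tau_m:\mathcal L_d\to K$ with
$$\tau_m(\mathcal L_{d-1})=0,\qquad\tau_m(z_{u_1}\cdots z_{u_d})=F_m(u_1,\dots,u_d)\quad(u_i\in U).$$
Lemma 5 and (9) give
$$\tau_m(\eta_{m'})=\delta_{mm'}\qquad(|m|=|m'|=d).\tag{10}$$

**Claim.** *The value $C_{\mathbf k}=\tau_m(g_{k_1}\cdots g_{k_d})$ lies in $S$. It lies in $\mathfrak m$ if some $k_i\ge n$.*

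By (3), the $C_{\mathbf k}$ are the unique coefficients with
$$F_m(u_1,\dots,u_d)=\sum_{\mathbf k}C_{\mathbf k}\,\phi_{k_1}(u_1)\cdots\phi_{k_d}(u_d)\quad\text{on }U^d.$$

*Case H.* Successive division by $t\ominus c_1,\ t\ominus c_2,\dots$ writes any $f\in S[[t]]$ as $\sum_{k<en}a_k[t]^k$ plus a multiple of $[t]^{en}$. The last term vanishes on $U$. Each $a_k$ lies in $S$, and modulo $(b)$ it is the coefficient of $t^k$ in $f$.

Apply this in each variable. It gives $C_{\mathbf k}\in S$. Modulo $\mathfrak m$, it identifies $C_{\mathbf k}$ with the coefficient of $x^{\mathbf k}$ in $P_{\lambda(m)}(x_1,\dots,x_d;\zeta)$. This polynomial has degree at most $n-1$ in each variable, which proves the claim in case H.

*Case C.* In exactly $d$ variables, $F_m$ is $\prod_i(x_i\oplus x_i)$ times the $F_m$ of case H. The coefficients $C_{\mathbf k}$ are therefore the same as in case H.

*Cases B and D.* Here $F_m$ is the same as in case H, and $[t]^k=\phi_k(t)$ for $k<n$. For $k\ge n$, we have $[t]^k=\phi_n(t)f(t)$ with $f$ a power series. The function $\phi_n$ vanishes at $c_1,\dots,c_n$. Expanding $f$ by successive division at $c_{n+1},\dots,c_{2n}$ shows that, on $U$, the function $[t]^k$ is an $S$-linear combination of $\phi_n,\dots,\phi_{2n-1}$. Substituting this into the expansion of case H proves the claim.

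Now put
$$J=A_{d-1}+\sum_{k\ge n}g_kA_{d-1},\qquad M=A_d/(J+\mathfrak mA_d),\qquad r=\#\{m\in I:|m|=d\}.$$
By Proposition 4, $M$ is generated over $R_0$ by the $r$ monomials $g_0^{m_1}\cdots g_{n-1}^{m_n}$ with $m\in I$ and $|m|=d$.

By the claim, the $\tau_m$ induce a map $M\to R_0^r$. By (10), it sends the $\eta_m$ to the standard basis. A surjection onto $R_0^r$ from a module with $r$ generators is an isomorphism. So the $\eta_m$ generate $M$, and Nakayama's lemma gives
$$A_d=J+\sum_{|m|=d}S\eta_m.$$

By induction on $d$, starting from $\eta_0=1$, the products in Theorem B(3) span $A_d$. By Proposition 4, their number equals the rank of $A_d$. Hence they form a basis. $\square$

## 5. Proof of Theorem C

### 5.1. Standard facts

We model $\Omega G$ by the group of polynomial based loops, which is the affine Grassmannian of $G_{\mathbb C}$ [PS, Chapter 8]. Its $T$-fixed points form the cocharacter lattice $\mathbb Z^n$, with standard basis $\varepsilon_1,\dots,\varepsilon_n$.

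Let $Y_d$ be the union of the $G_{\mathbb C}[[t]]$-orbits of the $\gamma\in\mathbb Z^n$ with $\sum|\gamma_i|\le d$. It is closed and is paved by Schubert cells, one for each such $\gamma$. Each cell is a representation of $T$ whose weights are roots.

Write $MU_T^*(Y)=MU^*(ET\times_TY)$, and identify $MU^*(BT)$ with $S$. The Thom isomorphism and induction over the cells give the following facts; compare [HHH].

- The module $MU_T^*(Y_d)$ is finite free over $S$, and reduces modulo $\mathfrak m$ to $H^*(Y_d;\mathbb Z)$.
- Restriction to $Y_{d-1}$ is surjective, and restriction to the fixed points is an isomorphism over $K$.
- The Künneth formula holds, and $E_T^*(Y_d)=E^*(BT)\otimes_SMU_T^*(Y_d)$ for complex-oriented $E$.

As usual in affine Schubert calculus, equivariant homology is defined by duality:
$$\mathcal H_d=\operatorname{Hom}_S(MU_T^*(Y_d),S),\qquad MU_*^T(\Omega G)=\mathcal H=\bigcup_d\mathcal H_d,$$
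and likewise for $E$. The Pontryagin product makes $\mathcal H$ a subring of the group algebra $K[\mathbb Z^n]$, with $\mathcal H/\mathfrak m\mathcal H=H_*(\Omega G;\mathbb Z)$.

By Lemma 2, we may identify the point class $[\pm\varepsilon_i]$ with $z_{c_i}^{\pm1}$. Then $K\mathcal H_d=\mathcal L_d$. Since $\mathcal H_d$ is a direct summand of $\mathcal H$, we also have $\mathcal H\cap\mathcal L_d=\mathcal H_d$.

We use two published results on ordinary homology.

**(G)** The ring $H_*(\Omega G;\mathbb Z)$ is generated by $H_*(Y_1;\mathbb Z)$. For $Sp(n)$, the space $Y_1$ is the Schubert variety of the coroot of the highest root, and this is [LM, Theorem 1.1]. For the orthogonal groups, $Y_1$ is the disjoint union of the base point and the quadric of isotropic lines. Bott [B] proves that the homology of the translate of this quadric by $-\varepsilon_1$ generates the homology of the identity component. The quadric contains $\pm\varepsilon_1$, so (G) follows.

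**(P)** The homology of $\Omega G$ is torsion-free and lies in even degrees. Its Poincaré series is $|\pi_1G|\prod_i(1-q^{d_i})^{-1}$, where the $d_i$ are the exponents of $G$ and $q$ has degree $2$ [B].

### 5.2. The generators

We show that $\mathcal H_1=A_1$. Let $h$ be the equivariant first Chern class of $\mathcal O(1)$ on the projective space of the standard representation. Choose the coordinates on $S$ so that $h$ restricts to $c_i$ at the line corresponding to $\varepsilon_i$. It then restricts to $b_i$ at $-\varepsilon_i$.

In case C, $Y_1$ is the Thom space of $\mathcal O(2)$ over $\mathbb P^{2n-1}$. The Thom class vanishes at the base point and restricts to $h\oplus h$ on the zero section. So $MU^*_T(Y_1)$ has a basis consisting of $1$ and the products of the Thom class with $[h]^k$, for $0\le k<2n$. At the nonzero fixed points these products take the values $\phi_k(u)$, $u\in U$.

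In cases B and D, let $\Pi\cong\mathbb P^{n-1}$ be the linear subspace of the quadric through $-\varepsilon_1,\dots,-\varepsilon_n$. Its Gysin class $[\Pi]$ vanishes at each $\varepsilon_i$. At $-\varepsilon_i$ it restricts to the Euler class of the normal space, which is $b_i^\delta\prod_{l\ne i}(b_i\oplus b_l)$. By (6), the classes
$$[h]^k\quad(k<n),\qquad[\Pi]\,\psi_k(h)\quad(n\le k<2n)$$
take the values $\phi_k(u)$ at the fixed points. Modulo $\mathfrak m$ they become
$$1,h,\dots,h^{n-1},\ [\Pi],h[\Pi],\dots,h^{n-1}[\Pi],$$
the usual integral basis of the cohomology of the quadric. By Nakayama's lemma they form an $S$-basis.

In each case, expanding the point classes in the dual basis gives exactly the system (3). So the dual basis of $\mathcal H_1$ is $1,g_0,\dots,g_{2n-1}$. Therefore $A\subseteq\mathcal H$ and $A_d\subseteq\mathcal H_d$.

### 5.3. Equality

By (G), the map $A/\mathfrak mA\to H_*(\Omega G;\mathbb Z)$ is surjective. By Proposition 4, its source is free over $\mathbb Z$, with Poincaré series
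$$\prod_{k<n}(1+q^{\deg\phi_k})\prod_{k\ge n}(1-q^{\deg\phi_k})^{-1}.$$
In cases C, B and D respectively, this equals
$$\prod_{i=1}^n\frac1{1-q^{2i-1}},\qquad 2\prod_{i=1}^n\frac1{1-q^{2i-1}},\qquad\frac2{1-q^{n-1}}\prod_{i=1}^{n-1}\frac1{1-q^{2i-1}}.$$
These agree with (P), so the map is an isomorphism.

Consequently $A_d/\mathfrak mA_d$ is a direct summand of $H_*(\Omega G;\mathbb Z)$ contained in $H_*(Y_d;\mathbb Z)$. Both groups have rank $\dim_K\mathcal L_d$, so they are equal. Nakayama's lemma gives $A_d=\mathcal H_d$ for every $d$. The statement for $E$ follows by base change. $\square$

## 6. Comparison with the stable theorem

**The stable factorial statement needs a completion.** Take $e=2$ and independent parameters $b_1,b_2,\dots$. By the proof of Lemma 2, the $z_i=\Delta(c_i)$ are algebraically independent. By (9), every $\hat p_\lambda$ has degree at most $1$ in each $z_i$. So $\hat p_1^{\,2}$ is not a finite linear combination of the $\hat p_\lambda$. For the additive law this was observed in [IIS].

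The opposite inclusion also fails. Each one-row function $\hat p_k$ is affine-linear in the $z_i$, with denominators that are products of factors $c_i\oplus c_i$ and $c_i\ominus c_j$. But by (7), the coefficient of $z_1z_2$ in $\hat p_{(2,1)}$ is
$$\frac1{(c_1\oplus c_1)(c_2\oplus c_2)(c_1\oplus c_2)}.$$
This has a pole along the prime $c_1\oplus c_2$. So $\hat p_{(2,1)}$ is not a polynomial in the $\hat p_k$ over $\mathbb L[[b]]$.

The generators $g_n,\dots,g_{2n-1}$ in Theorem B remove both obstructions. For example, in case C with $n=2$ and the additive law, (8) and the relation $E_1=0$ give
$$\hat p_{(2,1)}=\frac{g_0^2+(c_2-c_1)g_0g_1-g_1}{c_1+c_2}=g_0g_1-(1+2c_1g_0)g_2.$$

**Theorem B implies the stable theorem at $b=0$.** Take case C, or case H with $e=2$, and set $b=0$. The $g_k$ become the non-factorial one-row functions. The two parities of $\hat q_\lambda$ coincide, because $P_\lambda(x,0)=P_\lambda(x)$ when $b=0$.

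By Theorem B(2), every dual function of shape $\lambda$ is a polynomial of degree at most $\ell(\lambda)$ in the one-row functions. Conversely, take a product of one-row functions and choose $n$ larger than its total weight. By homogeneity, its expansion in Theorem B(3) contains no $g_k$ with $k\ge n$. So it is an $\mathbb L$-linear combination of dual functions. These are linearly independent, because their top terms are the classical Schur $P$- or $Q$-functions. This recovers the dual basis theorem of [NN2].

## References

[B] R. Bott, *The space of loops on a Lie group*, Michigan Math. J. 5 (1958), 35–61.

[BIS] K. Brahma, T. Ikeda, M. Shimozono, *Equivariant K-homology of affine Grassmannians of orthogonal groups*, arXiv:2611.34174.

[C] F. Clarke, *The K-theory of ΩSp(n)*, Quart. J. Math. Oxford (2) 32 (1981), 11–22.

[HHH] M. Harada, A. Henriques, T. Holm, *Computation of generalized equivariant cohomologies of Kac–Moody flag varieties*, Adv. Math. 197 (2005), 198–221.

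[IIS] T. Ikeda, S. Iwao, M. Shimozono, *Equivariant homology of the symplectic affine Grassmannian and dual affine Schur P-functions*, arXiv:2511.20966.

[IN] T. Ikeda, H. Naruse, *K-theoretic analogues of factorial Schur P- and Q-functions*, Adv. Math. 243 (2013), 22–66.

[LM] P. Littig, S. Mitchell, *Generating varieties for affine Grassmannians*, Trans. Amer. Math. Soc. 363 (2011); arXiv:0810.3266.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[NN1] M. Nakagawa, H. Naruse, *Universal factorial Schur P,Q-functions and their duals*, arXiv:1812.03328.

[NN2] M. Nakagawa, H. Naruse, *Generalized (co)homology of the loop spaces of classical groups and the universal factorial Schur P- and Q-functions*, arXiv:1310.8008.

[NN3] M. Nakagawa, H. Naruse, *Universal Gysin formulas for the universal Hall–Littlewood functions*, arXiv:1604.00451.

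[NN4] M. Nakagawa, H. Naruse, *The universal factorial Hall–Littlewood P- and Q-functions*, arXiv:1705.04791.

[PS] A. Pressley, G. Segal, *Loop Groups*, Oxford University Press, 1986.

[R] V. K. Rao, *The Hopf algebra structure of the complex bordism of the loop spaces of the special orthogonal groups*, Indiana Univ. Math. J. 38 (1989).

[YZ] Z. Yun, X. Zhu, *Integral homology of loop groups via Langlands dual groups*, arXiv:0909.5487.

[Z] C. Zhong, *Equivariant oriented homology of the affine Grassmannian*, arXiv:2301.13056.
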